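\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ep}{\epsilon}
\newcommand{\pa}{\partial}
\newcommand{\nb}{\nabla}

\begin{document}

\title{A short existence proof for rotating magnetic stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jang, Strauss and Wu proved that a Lane--Emden star can be perturbed, with no change of mass, into a slowly rotating star with a weak magnetic field. We give a short, self-contained proof of their theorem. Both gravity and magnetism are expressed by the Newtonian potential on a fixed ball, and the linearized operator is shown to be injective by a reflection argument. No deformation of the domain and no spherical harmonics are needed.
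\end{abstract}

\maketitle

\section{Introduction}

The existence of steady stars that both rotate and carry a magnetic field was established by Jang, Strauss and Wu \cite{JSW}. The purpose of this paper is to prove their theorem by simpler means.

The star is a conducting gas with density $\rho$, velocity $v$, pressure $p=p(\rho)$, gravitational potential $U$ and magnetic field $B$. These satisfy
\begin{gather}
\nb\cdot(\rho v)=0,\qquad \nb\times(v\times B)=0\qquad\text{in }\{\rho>0\},\label{mhd1}\\
\rho(v\cdot\nb)v+\nb p=\rho\nb U+(\nb\times B)\times B\qquad\text{in }\{\rho>0\},\label{mhd2}\\
\nb\cdot B=0,\qquad \Delta U=-4\pi\rho\qquad\text{in }\R^3,\label{mhd3}\\
p=0\ \text{ on }\pa\{\rho>0\},\qquad U(\infty)=0.\label{mhd4}
\end{gather}
In cylindrical coordinates $(r,\theta,x_3)$ one looks for axisymmetric solutions with
\begin{equation}\label{ansatz}
v=\omega re_\theta,\qquad B=r^{-1}(\pa_3\psi\,e_r-\pa_r\psi\,e_3),
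\end{equation}
where $\omega$ is a constant. Let $k$ be a prescribed function, the magnetic current function. Define its primitive $K$ and the enthalpy $h$ by
\begin{equation}\label{enthalpy}
K(s)=\int_0^sk(t)\,dt,\qquad h(\rho)=\int_0^\rho\frac{p'(s)}{s}\,ds .
\end{equation}
As in \cite{JSW}, a \emph{solution} is a pair $(\rho,\psi)$ with $\psi(\infty)=0$ such that
\begin{align}
h(\rho)-\tfrac12\omega^2r^2-U+\ep K(\psi)&=\text{constant}&&\text{in }\{\rho>0\},\label{red1}\\
L\psi&=\ep\rho\,k(\psi)&&\text{in }\R^3,\label{red2}
\end{align}
where $U=|x|^{-1}*\rho$, $L=\nb\cdot r^{-2}\nb$, and $\ep$ is a parameter. On the axis, $L\psi$ is defined by continuity. We will check that our solutions also satisfy \eqref{mhd1}--\eqref{mhd4}.

The main example of an equation of state is $p=\rho^\gamma$ with $\frac65<\gamma<2$. In general we assume that
\begin{gather}
p\in C^3(0,\infty),\qquad p'>0,\qquad p(0)=0,\label{p1}\\
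\lim_{s\to0^+}s^{3-\gamma}p'''(s)<0,\qquad \lim_{s\to\infty}s^{1-\gamma^*}p'(s)>0\label{p2}
\end{gather}
for some $\gamma\in(1,2)$ and $\gamma^*\in(\frac65,2)$. It is understood, as in \cite{JSW,SW1}, that these limits and the enthalpy \eqref{enthalpy} are finite.

A \emph{Lane--Emden solution} of radius $R$ is a continuous radial density, positive in $B_R=\{|x|<R\}$ and zero elsewhere, that satisfies \eqref{red1} with $\omega=\ep=0$. Such a solution exists for every $R>0$; see \cite{Ch} and \cite[Proposition 2.1]{SW1}. It is determined by its central density $s$, and we denote its mass by $M(s)$. The following is Theorem 1.1 of \cite{JSW}.

\begin{theorem}\label{main}
Let $p(\rho)=\rho^\gamma$ with $\frac65<\gamma<2$ and $\gamma\ne\frac43$. Let $\rho_0$ be a Lane--Emden solution of radius $R$, let $k\in C^2(\R)$, and put $\alpha=\min\big(\frac{2-\gamma}{\gamma-1},1\big)$. There are $\bar\omega,\bar\ep>0$ such that for $|\omega|<\bar\omega$ and $|\ep|<\bar\ep$ there is a solution $(\rho,\psi)$, equal to $(\rho_0,0)$ when $\omega=\ep=0$, for which the following hold.
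\begin{itemize}
\item $\rho\in C^{1,\alpha}_c(\R^3)$ and $\psi\in C^{3,\alpha}(\R^3)$.
\item $\rho$ and $\psi$ are axisymmetric and even in $x_3$.
\item $\rho\ge0$, and $B_{R-d}\subset\{\rho>0\}\subset B_{R+d}$, where $d\to0$ as $(\omega,\ep)\to0$.
\item $\int\rho\,dx=\int\rho_0\,dx$.
\item $(\rho,\psi)$ depends continuously on $(\omega,\ep)$ in $C^1(\overline{B_{2R}})\times C^2_0(\R^3)$.
\end{itemize}
The same is true for every $p$ satisfying \eqref{p1} and \eqref{p2}, provided that $M'(\rho_0(0))\ne0$.
\end{theorem}

Here $C^2_0$ consists of the $C^2$ functions that vanish at infinity together with their first and second derivatives, and the H\"older exponent $1$ means Lipschitz continuity.

Rotating stars without a magnetic field have been constructed by minimization, beginning with \cite{AB}, and by two kinds of perturbation. The first kind deforms the domain of a spherical star \cite{Li,He,SW1}. The second, due to Jang and Makino \cite{JM1,JM2}, takes the enthalpy as the unknown on a fixed ball; a related formulation appears in \cite{SW2}. In \cite{SW1,JM2,SW2} the linearized equation is decomposed into spherical harmonics, and the resulting radial problems are then analyzed.

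Magnetic stars at rest were found variationally by Federbush, Luo and Smoller \cite{FLS}, who invert $L$ by passing to five dimensions. The proof in \cite{JSW} combines that inverse with the deformation method. Most of it consists of estimates for Fr\'echet differentiability. The corresponding estimates for the gravitational terms, and the invertibility of the linearized operator, are quoted from \cite{SW1}.

The work closest to ours is \cite{JM2}. From it we take the enthalpy equation with prescribed central value, which makes differentiability immediate, and the idea of adjusting the central value afterwards to fix the mass. We make two further simplifications. First, we invert $L$ by the classical formula for the vector potential in $\R^3$, which has also been used to compute magnetic stars numerically \cite{TE}. Second, we replace the spherical harmonics by one strict triangle inequality, in which the odd part of an element of the kernel is compared with a derivative of the unperturbed solution. Such comparisons are known for semilinear Dirichlet problems \cite{DGP}, and the positive kernel that we use is familiar from the method of moving planes in integral form \cite{CLO}. Apart from the given solution $\rho_0$, the proof relies only on textbook results.

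Section 2 sets up the equations and proves the theorem, except for three points. The properties of $L^{-1}$ are verified in Section 3, and the reflection argument is given in Section 4. Section 5 shows that $\psi\in C^{3,1}$ when $\alpha=1$. This endpoint belongs to the statement in \cite{JSW} but is not discussed there, and it does not follow from the Schauder estimates.

\section{Setup and outline}

Let $D=\overline{B_{2R}}$ and
\[
Ng=|x|^{-1}*g,\qquad N_0g=Ng-(Ng)(0).
\]
A function given only on $D$ is extended by zero before $N$ is applied. We use the following facts \cite[Chapters 2 and 4]{GT}.
\begin{itemize}
\item[(N1)] $N$ is bounded from $L^\infty(D)$ to $C^1(\R^3)$. If $g\in C^1_c$, then $\pa_jNg=N\pa_jg$. If $g\in C^2_c$, then $N\Delta g=-4\pi g$.
\item[(N2)] If $g\in C^{0,\beta}_c$ with $0<\beta<1$, then $Ng\in C^{2,\beta}(\R^3)$ and $\Delta Ng=-4\pi g$.
\end{itemize}
For radial $g$ and $s=|x|$, Newton's shell theorem gives
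\begin{equation}\label{newton}
N_0g(s)=-4\pi\int_0^st\Big(1-\frac ts\Big)g(t)\,dt,\qquad
(N_0g)'(s)=-\frac{4\pi}{s^2}\int_0^st^2g(t)\,dt .
\end{equation}

By \eqref{p1} and \eqref{p2}, $h$ is an increasing bijection of $[0,\infty)$. Let $f(t)=h^{-1}(\max(t,0))$. For the power law, $f(t)$ is a multiple of $t_+^{1/(\gamma-1)}$ and the next lemma is obvious. For general $p$ we include the computation (compare \cite[Lemma 3.1]{SW1}).

\begin{lemma}\label{lem:f}
$f\in C^{1,\alpha}_{\rm loc}(\R)$, and $f'>0$ on $(0,\infty)$.
\end{lemma}

\begin{proof}
Only the behavior at $0$ is in question. Integrating \eqref{p2}, we find $p''(s)\sim cs^{\gamma-2}$ as $s\to0^+$, with $c>0$. So $p'(0^+)$ exists, and it is zero because $h$ is finite. Hence $h'\asymp s^{\gamma-2}$, $h\asymp s^{\gamma-1}$ and $h''=O(s^{\gamma-3})$. As $t=h(s)\to0^+$,
\[
f'(t)=\frac1{h'(s)}\to0,\qquad f''(t)=-\frac{h''(s)}{h'(s)^3}=O(s^{3-2\gamma})=O(t^{\alpha-1}).
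\]
Thus $|f'(t_2)-f'(t_1)|\le C(t_2^\alpha-t_1^\alpha)\le C(t_2-t_1)^\alpha$ for small $t_2>t_1\ge0$.
\end{proof}

Put $a_0=h(\rho_0(0))$ and $u_0=a_0+N_0\rho_0$. Then $u_0=h(\rho_0)$ in $\overline{B_R}$, and $u_0'(s)<0$ for all $s>0$ by \eqref{newton}. Therefore $u_0<0$ outside $\overline{B_R}$, and
\begin{equation}\label{u0}
\rho_0=f(u_0),\qquad u_0=a_0+N_0f(u_0)\qquad\text{in }\R^3 .
\end{equation}
By \eqref{newton} this is a Volterra equation with a locally Lipschitz nonlinearity. So Gronwall's inequality confirms that a Lane--Emden solution is determined by its central density.

Next let $\xi(x)=(-x_2,x_1,0)=re_\theta$. For $g\in C(D)$ we define
\begin{equation}\label{Linv}
L^{-1}g(x)=-\frac1{4\pi}\,\xi(x)\cdot N(g\xi)(x)=-\frac1{4\pi}\int_D\frac{x_1y_1+x_2y_2}{|x-y|}\,g(y)\,dy .
\end{equation}
The notation is justified by the following lemma, proved in Section 3.

\begin{lemma}\label{lem:L}
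Let $g\in C^1_c(B_{2R})$ be axisymmetric and even in $x_3$, and let $\psi=L^{-1}g$. Then $L\psi=g$ and
\begin{equation}\label{decay}
\|\psi\|_{C^2(\R^3)}\le C\|g\|_{C^1},\qquad
|\nb^j\psi(x)|\le \frac{C_j\|g\|_\infty}{|x|^{1+j}}\quad(|x|\ge3R,\ j\ge0).
\end{equation}
The field $B$ in \eqref{ansatz} extends to a $C^1$ field on $\R^3$, and
\begin{equation}\label{Bid}
\nb\cdot B=0,\qquad \nb\times B=g\,\xi,\qquad \xi\times B=-\nb\psi .
\end{equation}
\end{lemma}

We work in the Banach algebra
\[
X=\{w\in C(D):\ w(-x)=w(x)\}
\]
with the supremum norm. Define $\F:X^2\times\R^3\to X^2$ by
\begin{equation}\label{F}
\F(u,\psi;a,\omega,\ep)=
\begin{pmatrix}
u-a-N_0f(u)-\frac12\omega^2r^2+\ep K(\psi)\\[3pt]
\psi-\ep L^{-1}\big(f(u)k(\psi)\big)
\end{pmatrix}.
\end{equation}
The linear operators $N_0$ and $L^{-1}$ are bounded on $X$. For $G\in C^1(\R)$ the map $w\mapsto G(w)$ is $C^1$ on $X$, since $G'$ is uniformly continuous on bounded sets. Hence $\F$ is $C^1$. By \eqref{u0} it vanishes at $(u_0,0;a_0,0,0)$, and at that point
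\[
\frac{\pa\F}{\pa(u,\psi)}=\begin{pmatrix}I-T&0\\0&I\end{pmatrix},
\qquad Tw=N_0(qw),\qquad q=f'(u_0).
\]

\begin{lemma}\label{lem:iso}
$I-T$ is an isomorphism of $X$.
\end{lemma}

This lemma is proved in Section 4. It does not require any condition on $M'$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} We apply the implicit function theorem. For a small $\delta>0$ and all $(a,\omega,\ep)$ near $(a_0,0,0)$, the equation $\F=0$ has exactly one solution with $\|u-u_0\|_\infty<\delta$ and $\|\psi\|_\infty<\delta$. It is a $C^1$ function of $(a,\omega,\ep)$. We take $\delta$ so small that $u(0)>0$ and $u<0$ in $D\setminus B_{3R/2}$. Set
\[
\rho=f(u),\qquad g=\ep\rho\,k(\psi)\qquad\text{in }D.
\]
Extend $\rho$ and $g$ by zero, and extend $\psi$ to $\R^3$ as $L^{-1}g$. Where $\rho>0$ we have $h(\rho)=u$, so the first component of $\F=0$ gives \eqref{red1}. The assertion about $\{\rho>0\}$ holds because $u\to u_0$ uniformly as $(a,\omega,\ep)\to(a_0,0,0)$.

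\emph{Symmetry.} Let $Q$ be an orthogonal map that takes the $x_3$-axis to itself. It preserves $r$, $u_0$ and the kernels of $N_0$ and $L^{-1}$. So $(u\circ Q,\psi\circ Q)$ is also a zero of $\F$, and by uniqueness it equals $(u,\psi)$. Thus $\rho$ and $\psi$ are axisymmetric and even in $x_3$. If $\omega=\ep=0$, this argument applies to every orthogonal $Q$. Then $u$ is radial, and it is decreasing by \eqref{newton}, so $\rho$ is the Lane--Emden solution with central density $f(a)$.

\emph{Mass.} The function $m(a,\omega,\ep)=\int_Df(u)\,dx$ is $C^1$, and we have just seen that $m(a,0,0)=M(f(a))$. Hence $M$ is $C^1$ near $\rho_0(0)$, and
\[
\pa_am(a_0,0,0)=M'(\rho_0(0))\,f'(a_0).
\]
For general $p$ this is nonzero by hypothesis. For $p=\rho^\gamma$, the function $\lambda^2\rho_0(\lambda^{2-\gamma}x)$ is a Lane--Emden solution for every $\lambda>0$. Thus $M(\lambda^2\rho_0(0))=\lambda^{3\gamma-4}M(\rho_0(0))$, and $M'\ne0$ because $\gamma\ne\frac43$. In both cases the scalar equation $m=\int\rho_0\,dx$ has a $C^1$ solution $a=a(\omega,\ep)$, with $a(0,0)=a_0$, on a rectangle $|\omega|<\bar\omega$, $|\ep|<\bar\ep$. We use this value of $a$ from now on.

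\emph{Continuity and regularity.} The functions $\rho$ and $g$ depend continuously on $(\omega,\ep)$ in $C(D)$. By (N1) and $\F=0$, first $\psi$ and then $u$ do so in $C^1(D)$. Since $f$ and $k$ are $C^1$, so do $\rho$ and $g$, which vanish outside $B_{3R/2}$. Lemma \ref{lem:L} now gives \eqref{red2} and the continuous dependence of $\psi$ in $C^2_0(\R^3)$.

As $N\rho$ and $\psi$ are $C^2$, we have $u\in C^2(D)$. By Lemma \ref{lem:f} and $k\in C^2$, it follows that $\rho,g\in C^{1,\alpha}_c(\R^3)$. If $\alpha<1$, we apply (N2) to $\pa_j(g\xi)$ and use \eqref{decay} for large $|x|$ to get $\psi\in C^{3,\alpha}(\R^3)$. The case $\alpha=1$ is treated in Section 5.

\emph{The original system.} Since $v=\omega\xi$, axisymmetry gives $\nb\cdot(\rho v)=0$. By \eqref{Bid},
\[
v\times B=-\omega\nb\psi,\qquad (\nb\times B)\times B=-g\nb\psi=-\ep\rho\nb K(\psi).
\]
The first identity completes \eqref{mhd1}. Since $(v\cdot\nb)v=-\nb(\frac12\omega^2r^2)$ and $\nb p=\rho\nb h(\rho)$, the second shows that \eqref{mhd2} is $\rho$ times the gradient of \eqref{red1}. Finally, \eqref{mhd3} follows from \eqref{Bid} and (N2), and \eqref{mhd4} holds because $\rho$ is continuous with compact support.
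\end{proof}

\begin{remark}
By \eqref{Linv}, $\psi(0)=0$. So $g\not\equiv0$, and hence $B\not\equiv0$, whenever $\ep k(0)\ne0$. Also $\rho(0)=f(a)$. If we keep $a=a_0$, we obtain the theorem with fixed central density in place of fixed mass. That version needs no condition on $M'$ and includes $\gamma=\frac43$.
\end{remark}

\section{The operator $L^{-1}$}

\begin{proof}[Proof of Lemma \ref{lem:L}]
Let $A=\frac1{4\pi}N(g\xi)$, so that $\psi=-\xi\cdot A$. By (N1) and (N2), $\|A\|_{C^2(\R^3)}\le C\|g\|_{C^1}$ and $-\Delta A=g\xi$. The field $g\xi$ is odd under $x\mapsto-x$, so its integral vanishes and
\[
A(x)=\frac1{4\pi}\int_D\Big(\frac1{|x-y|}-\frac1{|x|}\Big)g(y)\xi(y)\,dy .
\]
Thus $|\nb^jA(x)|\le C_j\|g\|_\infty|x|^{-2-j}$ for $|x|\ge3R$, and \eqref{decay} follows.

By \eqref{Linv}, $\psi$ is axisymmetric. Let $\sigma$ be the reflection in a plane containing the $x_3$-axis. Then $g\circ\sigma=g$ and $\xi(\sigma y)=-\sigma\xi(y)$, so $A(\sigma x)=-\sigma A(x)$. At points of the plane, $A$ is therefore normal to the plane. This means that
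\[
A=-\frac{\psi}{r}\,e_\theta\qquad(r>0).
\]
Consequently $\nb\cdot A=0$, and the field $B$ in \eqref{ansatz} equals $\nb\times A\in C^1(\R^3)$. Hence $\nb\cdot B=0$ and $\nb\times B=-\Delta A=g\xi$. Directly from \eqref{ansatz} we have $\xi\times B=-\nb\psi$ and
\[
\nb\times B=\Big(\frac{\pa_3^2\psi}{r}+\pa_r\frac{\pa_r\psi}{r}\Big)e_\theta=(L\psi)\,\xi .
\]
The two expressions for $\nb\times B$ show that $L\psi=g$.
\end{proof}

\section{The linearized operator}

\begin{proof}[Proof of Lemma \ref{lem:iso}]
By (N1) and the Arzel\`a--Ascoli theorem, $T$ is compact. By the Fredholm alternative, it suffices to show that $w\in X$ and $w=N_0(qw)$ imply $w=0$. Recall that $q$ is continuous, radial, positive in $B_R$ and zero elsewhere.

Fix a unit vector $e$, let $\sigma$ be the reflection in the plane $e\cdot x=0$, and put
\[
z=w-w\circ\sigma,\qquad \phi=-e\cdot\nb u_0,\qquad H=\{x\in B_R:\ e\cdot x>0\}.
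\]
Then $z=N(qz)$, because the constant in $N_0$ cancels. Differentiating \eqref{u0} gives $\phi=N(q\phi)$. Both $z$ and $\phi$ are odd under $\sigma$, so for $x\in H$ these equations read
\[
z(x)=\int_H\Gamma(x,y)q(y)z(y)\,dy,\qquad \phi(x)=\int_H\Gamma(x,y)q(y)\phi(y)\,dy,
\]
where
\[
\Gamma(x,y)=\frac1{|x-y|}-\frac1{|x-\sigma y|}=\Gamma(y,x)>0\qquad(x,y\in H).
\]
We have $\phi>0$ in $H$ because $u_0'<0$. On the other hand, $x\mapsto-\sigma x$ maps $H$ onto itself, and since $w$ is even,
\[
z(-\sigma x)=w(\sigma x)-w(x)=-z(x).
\]
Suppose that $z\not\equiv0$ in $H$. Then $z$ takes both signs in $H$, so
\[
|z(x)|<\int_H\Gamma(x,y)q(y)|z(y)|\,dy\qquad\text{for every }x\in H.
\]
Multiplying by $q\phi$ and integrating, we get
\[
\int_Hq\phi|z|\,dx<\int_Hq(y)|z(y)|\int_H\Gamma(y,x)q(x)\phi(x)\,dx\,dy=\int_Hq\phi|z|\,dy,
\]
which is absurd. Thus $qz\equiv0$, and so $z=N(qz)=0$.

Since $e$ was arbitrary, $w$ is radial. Now \eqref{newton} gives $|w(s)|\le C\int_0^s|w(t)|\,dt$ for $0\le s\le2R$, and $w=0$ by Gronwall's inequality.
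\end{proof}

\section{Regularity when $\alpha=1$}

Although (N2) is false for $\beta=1$, it remains true for the sources that occur here. The proof is a version of the classical freezing argument: near each point, the source is approximated by functions of one variable.

\begin{lemma}\label{lem:end}
Let $b,w\in C^{1,1}_c(\R^3)$, and let $G:\R\to\R$ be locally Lipschitz. Then $W=N(b\,G(w))$ belongs to $C^{2,1}(\R^3)$.
\end{lemma}

\begin{proof}
By (N2), $W$ has bounded continuous derivatives up to order two. Let $\eta_t(x)=t^{-3}\eta(x/t)$ be a standard mollifier. It suffices to bound $\nb^3(\eta_t*W)(x_0)$ independently of $t$ and $x_0$. We translate $x_0$ to $0$; no constant below depends on this translation. For $|y|\le2$,
\[
b(y)G(w(y))=b(0)\,G\big(w(0)+\nb w(0)\cdot y\big)+G(w(0))\,\nb b(0)\cdot y+O(|y|^2).
\]
Each of the first two terms on the right has the form $F(e\cdot y)$, with $|e|=1$ and $\|F\|_{C^{0,1}[-2,2]}\le C$. Integrating each $F$ twice, we write their sum as $\Delta P$ with $\|P\|_{C^{2,1}(B_2)}\le C$. Fix $\chi\in C^\infty_c(B_2)$ equal to $1$ on $B_1$, and let $E=b\,G(w)-\Delta(\chi P)$. Then
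\[
W=NE-4\pi\chi P,\qquad |E(y)|\le C\min(|y|^2,1).
\]
The function $N\eta$ is smooth and $|\nb^3N\eta(y)|\le C|y|^{-4}$. By scaling, $N\eta_t$ obeys the same bound with the same constant. Since $\eta_t*NE=(N\eta_t)*E$,
\[
|\nb^3(\eta_t*W)(0)|\le C\int_{\R^3}\frac{\min(|y|^2,1)}{|y|^4}\,dy+C\|\chi P\|_{C^{2,1}}\le C.\qedhere
\]
\end{proof}

Now let $\alpha=1$ in Theorem \ref{main}. We know that $\rho,g\in C^{1,1}_c$. By (N2) with $\beta=\frac12$, both $N\rho$ and $\psi$ are $C^3$. Since $K\in C^3$, we also have $u\in C^3(D)$. Take $\chi_0\in C^\infty_c(B_{2R})$ equal to $1$ on $B_{3R/2}$. Then
\[
\pa_j\big(x_i\rho\,k(\psi)\big)=[\delta_{ij}\rho]\,k(\psi)+[\chi_0x_ik(\psi)\pa_ju]\,f'(u)+[x_i\rho\,\pa_j\psi]\,k'(\psi).
\]
Each bracket belongs to $C^{1,1}_c(B_{2R})$, and $k$, $f'$, $k'$ are locally Lipschitz. After $u$ and $\psi$ are cut off outside the supports of the brackets, Lemma \ref{lem:end} applies to each term. Hence $N(g\xi)\in C^{3,1}(\R^3)$. By \eqref{Linv} and \eqref{decay}, $\psi\in C^{3,1}(\R^3)$, and the proof of Theorem \ref{main} is complete.

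\begin{thebibliography}{99}

\bibitem{AB} J. F. G. Auchmuty and R. Beals, \emph{Variational solutions of some nonlinear free boundary problems}, Arch. Rational Mech. Anal. 43 (1971), 255--271.

\bibitem{Ch} S. Chandrasekhar, \emph{An Introduction to the Study of Stellar Structure}, University of Chicago Press, 1939.

\bibitem{CLO} W. Chen, C. Li and B. Ou, \emph{Classification of solutions for an integral equation}, Comm. Pure Appl. Math. 59 (2006), 330--343.

\bibitem{DGP} L. Damascelli, M. Grossi and F. Pacella, \emph{Qualitative properties of positive solutions of semilinear elliptic equations in symmetric domains via the maximum principle}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 16 (1999), 631--652.

\bibitem{FLS} P. Federbush, T. Luo and J. Smoller, \emph{Existence of magnetic compressible fluid stars}, Arch. Ration. Mech. Anal. 215 (2015), 611--631; arXiv:1402.0265.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

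\bibitem{He} U. Heilig, \emph{On Lichtenstein's analysis of rotating Newtonian stars}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 60 (1994), 457--487.

\bibitem{JM1} J. Jang and T. Makino, \emph{On slowly rotating axisymmetric solutions of the Euler--Poisson equations}, Arch. Ration. Mech. Anal. 225 (2017), 873--900; arXiv:1611.02812.

\bibitem{JM2} J. Jang and T. Makino, \emph{On rotating axisymmetric solutions of the Euler--Poisson equations}, J. Differential Equations 266 (2019), 3942--3972; arXiv:1712.05241.

\bibitem{JSW} J. Jang, W. A. Strauss and Y. Wu, \emph{Existence of rotating magnetic stars}, Phys. D 397 (2019), 65--74; arXiv:2306.12553.

\bibitem{Li} L. Lichtenstein, \emph{Untersuchungen \"uber die Gleichgewichtsfiguren rotierender Fl\"ussigkeiten, deren Teilchen einander nach dem Newtonschen Gesetze anziehen}, Math. Z. 36 (1933), 481--562.

\bibitem{SW1} W. A. Strauss and Y. Wu, \emph{Steady states of rotating stars and galaxies}, SIAM J. Math. Anal. 49 (2017), 4865--4914; arXiv:1703.04067.

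\bibitem{SW2} W. A. Strauss and Y. Wu, \emph{Rapidly rotating stars}, Comm. Math. Phys. 368 (2019), 701--721; arXiv:1804.05413.

\bibitem{TE} Y. Tomimura and Y. Eriguchi, \emph{A new numerical scheme for structures of rotating magnetic stars}, Mon. Not. R. Astron. Soc. 359 (2005), 1117--1130.

\end{thebibliography}

\end{document}
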